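\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\newcommand{\oG}{\overline\Gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\title{Counting congruence subgroups in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldfeld, Lubotzky and Pyber showed that the number $C_n$ of congruence subgroups of index at most $n$ in $SL_2(\Z)$ satisfies $\log C_n\sim\gamma\lambda(n)$, where $\gamma=\frac{3-2\sqrt2}{4}$ and $\lambda(n)=(\log n)^2/\log\log n$. We prove the local form of this result: $\log C_{n'}-\log C_n\sim\gamma(\lambda(n')-\lambda(n))$ whenever $n'-n\ge n/(\log n)^{1-\eps}$. The same is proved for arithmetic subgroups of all simply connected simple groups, under the Bombieri--Vinogradov hypothesis on which the earlier work rests. For the modular group we also determine the level of a typical congruence subgroup, and how many indices are shared by a prescribed number of congruence subgroups.
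\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$, a finite set $S$ of places of $k$ which includes the infinite ones, and a connected, simply connected, absolutely almost simple matrix group $G$ over $k$. Suppose that the group $\Gamma=G(\mathcal O_S)$ of $S$-integral points is infinite. For real $n\ge1$, write $C_n=C_n(\Gamma)$ for the number of its congruence subgroups of index at most $n$. Let $R$ be the number of positive roots of $G$ divided by its absolute rank, and put
\[
\gamma=\frac{\big(\sqrt{R(R+1)}-R\big)^2}{4R^2},\qquad
\ell(n)=\frac{\log n}{\log\log n},\qquad
\lambda(n)=\frac{(\log n)^2}{\log\log n}.
\]

The size of $C_n$ is governed by primes in progressions. Choose a finite Galois extension $k_1/\Q$ containing $k$ over which $G$ is an inner form. Let $\pi_1(x,q)$ count the primes $p\le x$, $p\equiv1\pmod q$, which split completely in $k_1$. We say that \emph{(B) holds} if, for all $\vartheta<\frac12$ and $A>0$,
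\begin{equation}
\sum_{\substack{q\le x^\vartheta\\ (q,\,\mathrm{disc}\,k_1)=1}}
\Big|\pi_1(x,q)-\frac{\mathrm{li}\,x}{[k_1:\Q]\,\phi(q)}\Big|\ll\frac{x}{(\log x)^A}.\tag{B}
\end{equation}
For $k_1=\Q$ this is the Bombieri--Vinogradov theorem. Murty and Murty \cite{MM} proved it when $\mathrm{Gal}(k_1/\Q)$ has an abelian subgroup of index at most $4$, and it always follows from GRH; see \cite[\S4]{GLP}. Proofs of GRH for Dedekind zeta functions have recently been announced (see \cite{Li} and the work cited there). We make no use of them.

Lubotzky \cite{Lu} found that $\log C_n$ has order $\lambda(n)$. Goldfeld, Lubotzky and Pyber \cite{GLP} determined the constant for $SL_2$, and Lubotzky and Nikolov \cite{LN} did so in general.

\begin{thm}[\cite{GLP}, \cite{LN}]\label{old}
In each of the cases of \textup{(B)} just listed, $\log C_n\sim\gamma\lambda(n)$.
\end{thm}

Theorem \ref{old} evaluates $\log(C_{n'}/C_n)$ when $n'\ge n^{1+c}$ for a fixed $c>0$. It does not even show that $C_{2n}/C_n\to\infty$. The expected size of $\log(C_{2n}/C_n)$ is of order $\ell(n)$, which is less than the square root of $\log C_n$. So even a power saving in the error term of Theorem \ref{old} would not by itself evaluate this ratio. We shall evaluate it, and in much shorter intervals.

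\begin{thm}\label{modular}
Let $\Gamma=SL_2(\Z)$ and $0<\eps<1$. As $n\to\infty$, uniformly for $n'\ge n+n/(\log n)^{1-\eps}$,
\[
\log C_{n'}-\log C_n\sim\frac{3-2\sqrt2}{4}\big(\lambda(n')-\lambda(n)\big).
\]
\end{thm}

This is a special case of our main result, which contains Theorem \ref{old}.

\begin{thm}\label{main}
Assume \textup{(B)} and let $\eps>0$. For all $n'\ge n\ge n_0(\Gamma,\eps)$,
\[
\log\frac{C_{n'}}{C_n}=\Big(\gamma+O\big((\log\log n)^{-1/3}\big)\Big)\big(\lambda(n')-\lambda(n)\big)+O\big((\log n)^\eps\big).
\]
\end{thm}

The following consequences are immediate.

\begin{cor}
Assume \textup{(B)}.

\textup{(a)} For fixed $c>1$ we have $C_{cn}/C_n=c^{(2\gamma+o(1))\ell(n)}$.

\textup{(b)} For fixed $0<\eps<1$, all but $o(C_n)$ of the congruence subgroups of index at most $n$ have index greater than $n-n/(\log n)^{1-\eps}$.
\end{cor}

For $SL_d(\Z)$ with $d\ge3$ these statements are unconditional and, by the congruence subgroup property, concern all subgroups of finite index.

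The proof describes almost all congruence subgroups. It was suggested in \cite{GLP} that most of them should lie between a Borel subgroup and its unipotent radical. Proposition \ref{typical} shows this for every $G$, away from a small proportion of the primes dividing the level. For the modular group it gives the following.

\begin{thm}\label{level}
All but $o(C_n)$ of the congruence subgroups $H$ of index at most $n$ in $SL_2(\Z)$ have these properties. The level $N$ of $H$ is $n^{(2+\sqrt2)/4+o(1)}$ and has $(\frac12+o(1))\ell(n)$ distinct prime factors. For some squarefree divisor $N'=N^{1-o(1)}$ of $N$, the image of $H$ in $SL_2(\Z/N'\Z)$ lies between a Borel subgroup and its unipotent radical.
\end{thm}

Our last theorem refines Theorem \ref{old} for individual indices.

\begin{thm}\label{spectrum}
Let $c_j$ be the number of congruence subgroups of $SL_2(\Z)$ of index exactly $j$. For $0<\alpha<\gamma=\frac{3-2\sqrt2}{4}$,
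\[
\#\{j\le n:\ c_j\ge n^{\alpha\ell(n)}\}=n^{1-\sqrt{\alpha/\gamma}+o(1)}.
\]
\end{thm}

\noindent\textbf{Remark.} When $n'-n\asymp n/\ell(n)$, the main term in Theorem \ref{main} is bounded. Our range comes within a factor $(\log n)^\eps$ of this point. We have not been able to decide whether the asymptotic relation holds at the point itself. Some restriction is necessary: Theorem \ref{spectrum} implies that the relation fails for $n'=n+n^\theta$, for every $0<\theta<1$ (see \S7).

\medskip
Instead of estimating $C_n$ and $C_{n'}$ separately, we divide the subgroups into classes. Within a class, the index is a constant times a product of powers of a few small primes, and the logarithm of the number of subgroups is essentially a quadratic function of the exponents. To adjust the index finely we need many such primes. We obtain them by playing a lower bound, which exceeds $\gamma\lambda(n)$ by an unbounded multiple of $\ell(n)^2$, against the Brun--Titchmarsh inequality.

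After fixing notation in \S1, we prove this lower bound in \S2. In \S3 we pass to abelian groups. That section follows the reductions in \cite[\S5]{GLP} and \cite[\S2]{LN}, but also keeps track of the cases of equality. Typical subgroups are described in \S4. In \S5 we approximate real numbers by sums of logarithms of primes. Theorems \ref{modular}, \ref{main} and \ref{level} are proved in \S6, and Theorem \ref{spectrum} in \S7.

\section{Preliminaries and notation}

We take $n$ large and write
\[
L=\log n,\qquad t=\ell(n)=L/\log L,\qquad \eta=(\log L)^{-1/3},
\]
so that $\lambda(n)=tL$. Implied constants, and the word \emph{bounded}, may depend on $\Gamma$, $k_1$, $\eps$ and $\alpha$. Put
\[
\rho=\sqrt{R(R+1)}-R,\qquad \kappa=1-2\rho,\qquad \beta=\rho/(1-\rho).
\]
Since $R\ge1$ and $\rho^2+2R\rho=R$, we have
\begin{equation}\label{const}
0<\kappa<0.18,\qquad 0<\beta<1,\qquad \rho^2=R\kappa=4R^2\gamma,\qquad R(1-\beta)=\rho\beta .
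\end{equation}
The letters $p,l$ denote primes and $\pi>1$ denotes a prime power. We write $\Lambda$ for von Mangoldt's function, $\tau$ for the divisor function, and $x_+=\max(x,0)$.

By strong approximation, congruence subgroups may be identified with the open subgroups of
\[
\oG=\prod_p\Gamma_p,\qquad \Gamma_p=\prod_{v\mid p,\ v\notin S}G(\mathcal O_v)\le GL_D(\Z_p),
\]
where $D$ is fixed. The groups $\Gamma_p$ have bounded rank, that is, their closed subgroups are generated by boundedly many elements. Let $p_0$ be a sufficiently large constant. For $p>p_0$ the group $\Gamma_p$ is perfect, and its image in $GL_D(\F_p)$ is $\bG_p(\F_p)=\prod_{v\mid p}G(\F_v)$. Here $\bG_p$ is the reduction of $\mathrm{Res}_{k/\Q}G$. Over $\overline\F_p$ it is a product of simply connected groups with the root system of $G$. See \cite{LS} for these facts.

We quote five results.

\begin{lem}[{\cite[Lemma 1.1]{GLP}}]\label{lvi}
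A congruence subgroup of index at most $n$ contains the principal congruence subgroup $\Gamma(M)$ for some positive integer $M\ll n$.
\end{lem}

\begin{lem}[{\cite[Corollary 1.3.5]{LS}}]\label{supp}
Let $V$ be a solvable normal subgroup of a finite group $U$, of rank at most $r$ and derived length $s$. At most $|U|^{3r^2+sr}$ subgroups $H\le U$ satisfy $HV=U$.
\end{lem}

\begin{lem}[{\cite[\S2.1]{LN}}]\label{top}
Let $D_1,\dots,D_s$ be finite groups of rank at most $r$, and let $E_i$ be an abelian normal subgroup of $D_i$ of index at most $C$. The number of subgroups of $\prod D_i$ with a given intersection with $\prod E_i$ is at most $e^{O_{r,C}(s^2)}\prod|D_i|^{4r}$.
\end{lem}

\begin{lem}[{\cite[Theorem 0.2]{LP}}]\label{LP}
Every $X\le GL_D(\F_p)$ has normal subgroups $X_3\le X_2\le X_1$ such that $[X:X_1]$ is bounded in terms of $D$, the group $X_1/X_2$ is a product of simple groups of Lie type in characteristic $p$, the group $X_2/X_3$ is abelian of order prime to $p$, and $X_3$ is a $p$-group.
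\end{lem}

For $X\le GL_D(\F_p)$, let $X^+$ be the subgroup generated by the elements of order $p$.

\begin{lem}[{\cite[Theorems A, B and Remark 3.6]{No}}]\label{Nori}
Let $p$ be large in terms of $D$ and let $X\le GL_D(\F_p)$. Let $\bN$ be the connected $\F_p$-group generated by the one-parameter groups $z\mapsto\exp(z\log x)$, where $x\in X$ has order $p$. Then $X^+=\bN(\F_p)^+$, and this group has bounded index in $\bN(\F_p)$. Groups generated by such one-parameter groups are determined by their Lie algebras. In particular, an element of $GL_D(\overline\F_p)$ which normalizes $\mathrm{Lie}\,\bN$ normalizes $\bN$.
\end{lem}

If $A$ is a product of finite cyclic groups, let $\lambda_\pi(A)$ be the number of factors whose order is divisible by $\pi$. Thus $\lambda_{l^i}(A)$ is the $l$-rank of $l^{i-1}A$. It follows that dividing $A$ by a subgroup of rank $r$ changes each $\lambda_\pi$ by at most $r$. Also
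\[
\log|A|=\sum_\pi\lambda_\pi(A)\Lambda(\pi),\qquad
\log|\mathrm{Hom}(A,A')|=\sum_\pi\lambda_\pi(A)\lambda_\pi(A')\Lambda(\pi).
\]
Write $\lambda_\pi=\lambda_\pi(A)$. Let $(\nu_\pi)$ be integers such that $0\le\nu_{l\pi}\le\nu_\pi\le\lambda_\pi$ whenever $\pi$ is a power of $l$. By duality and the classical formula in \cite{Bu}, \cite[Proposition 6.2]{GLP}, the number of $B\le A$ with $\lambda_\pi(A/B)=\nu_\pi$ for all $\pi$ is
\begin{equation}\label{butler}
\prod_l\prod_{\pi=l^i} l^{\nu_{l\pi}(\lambda_\pi-\nu_\pi)}
\begin{bmatrix}\lambda_\pi-\nu_{l\pi}\\ \nu_\pi-\nu_{l\pi}\end{bmatrix}_l .
\end{equation}
As $\prod_{j\ge1}(1-2^{-j})^{-1}<4$, the factor indexed by $\pi$ lies between $l^{\nu_\pi(\lambda_\pi-\nu_\pi)}$ and $4\,l^{\nu_\pi(\lambda_\pi-\nu_\pi)}$. It equals $1$ if $\lambda_\pi=0$. There are at most $\prod(\lambda_\pi+1)\le|A|$ vectors $(\nu_\pi)$.

\section{A lower bound}

We run the construction of \cite[\S3]{GLP} with a modulus that has many small prime factors. This is the only place where (B) is applied.

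\begin{prop}\label{lower}
If \textup{(B)} holds, then $(\log C_n-\gamma tL)/t^2\to\infty$.
\end{prop}

\begin{proof}
Fix $q_0$ prime to $\mathrm{disc}\,k_1$ and put $w=q_0/\phi(q_0)$. We take $n$ large in terms of $q_0$; the $O$-constants below do not depend on $q_0$. Let $x=8[k_1:\Q]L^{1+\beta}/w$.

Consider the moduli $q=q_0l\in[L^\beta,2L^\beta]$ with $l$ prime. They are at most $x^\vartheta$ for a fixed $\vartheta<\frac12$, and the sum of $1/\phi(q)$ over them is $\gg_{q_0}1/\log x$. By (B) with $A=3$, one of them satisfies
\[
\pi_1(x,q)\ge\frac{x}{2[k_1:\Q]\,\phi(q)\log x}\ge t .
\]
Let $r$ be the absolute rank of $G$. Choose $\lfloor t/2Rr\rfloor$ of the primes counted here, and one place of $k$ above each. At these places $G$ is split and the residue field is $\F_p$. Put $T=r\lfloor t/2Rr\rfloor=t/2R+O(1)$. The preimage in $\oG$ of a product of Borel subgroups at these places maps onto $(\Z/q\Z)^T$. The logarithm of its index is at most
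\[
RT\log x+O(t)=RT(1+\beta)\log L-RT\log w+O(t).
\]
Now $L=2RT\log L+O(t)$. So by \eqref{const}, the subgroups of index $q^\nu$ in $(\Z/q\Z)^T$ give subgroups of index at most $n$ in $\oG$, for an integer $\nu=\rho T+v$ with
\[
v\log q=RT\log w+O(t).
\]
There are at least $q^{\nu(T-\nu)}$ of them. Hence
\[
\log C_n\ge\big(\rho(1-\rho)T^2+\kappa Tv-v^2\big)\log q=\gamma tL+\gamma t^2\log w+O(t^2).
\]
Since $w$ can be arbitrarily large, the proposition follows.
\end{proof}

\section{From $G$ to abelian groups}

Let $p>p_0$. Consider the groups $Q=\prod_{v\mid p}Q_v$ in which each $Q_v$ is either $G(\F_v)$ or a Borel subgroup of it. Call $X\le\bG_p(\F_p)$ \emph{standard} if $Q^+\le X\le Q$ for such a $Q$. In that case $X^+=Q^+$ and $Q$ is the normalizer of $X^+$, so $Q$ is determined by $X$.

\begin{prop}\label{local}
There is a constant $f_0$ with the following property. Let $p>p_0$ and $X\le\bG_p(\F_p)$. Then $X/X^+$ has an abelian normal subgroup $E$ of bounded index, with a homomorphism of bounded kernel
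\[
E\longrightarrow A=\prod_i\Z/F_i(p)\Z ,
\]
where the $F_i$ are nonconstant monic divisors of $Z^{f_0}-1$ in $\Z[Z]$ and $d=\sum\deg F_i\le\rk\bG_p$. Moreover
\[
\frac{[\bG_p(\F_p):X^+]}{|A|}\gg
\begin{cases}p^{Rd}&\text{if $X$ is standard,}\\ p^{Rd+1/2}&\text{otherwise.}\end{cases}
\]
If $X$ is standard, the homomorphism is the inclusion of $E=X/Q^+$ in $A=Q/Q^+$.
\end{prop}

\begin{proof}
Suppose $X$ is standard. Since $G$ is simply connected, $Q/Q^+$ is a product of groups $\F_{p^f}^\times$, one for each Frobenius orbit, of length $f$, on the simple roots of the Borel factors. These factors have $Rd$ positive roots in all, where $d=\sum f$. This gives the assertion.

In general, take $\bN$ from Lemma \ref{Nori}. We have $\bN\le\bG_p$, because the equations of $\bG_p$ restrict on each one-parameter group to polynomials of bounded degree vanishing on $\F_p$. By the Frattini argument and the Schur--Zassenhaus theorem, $X=X^+V_0$ with $|V_0|$ prime to $p$. By Lemma \ref{LP}, $V_0$ has an abelian subgroup $V$ of bounded index.

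The group $V$ lies in the torus of units of the \'etale algebra $\F_p[V]\subseteq M_D(\F_p)$. The elements of this torus which lie in $\bG_p$ and normalize $\mathrm{Lie}\,\bN$ form a subgroup containing $V$ and defined by equations of bounded degree. By B\'ezout's theorem it has boundedly many components. Its identity component $\mathbf S$ is therefore an $\F_p$-torus containing a subgroup $V_1$ of bounded index in $V$.

Put $\bM=\bN\mathbf S$, and let $E$ be the normal core of $V_1X^+/X^+$ in $X/X^+$. Then $E$ maps with bounded kernel to the $\F_p$-points of the torus $\bM/\bN$. Let $d$ be the dimension of this torus. There are finitely many conjugacy classes of elements of finite order in $GL_d(\Z)$. Hence the character lattice is, up to bounded index, a sum of Frobenius modules $\Z[Z]/(F_i)$ with $F_i$ cyclotomic. This gives $E\to A$, and
\[
[\bG_p(\F_p):X^+]/|A|\gg p^{\codim\bM}.
\]
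The number $2R$ is the Coxeter number of $G$, an integer. So it remains to show that $\codim\bM\ge Rd$, and that equality forces $X$ to be standard.

Over $\overline\F_p$, choose a parabolic subgroup $\bP\supseteq\bM$, possibly $\bG_p$, which is minimal with this property. Let $\bL$ be its reductive quotient. The image of $\bM$ lies in no proper parabolic subgroup of $\bL$. By the Borel--Tits theorem this image is reductive. Its connected centre is central in $\bL$, since otherwise the centralizer of that torus would be a proper Levi subgroup. The kernel of $\bM\to\bL$ is unipotent, so $d\le\dim Z(\bL)$.

We now count roots, as in \cite[\S3.1]{LN}. Let the simple factors of $\bL$ have ranks $r_i$ and Coxeter numbers $2R_i$. Then $R_i\le R$, with equality only for a whole simple factor of $\bG_p$. Therefore
\[
\codim\bM\ge\codim\bP=R\rk\bG_p-\sum R_ir_i\ge R\dim Z(\bL)\ge Rd .
\]
If equality holds throughout, then $\bM=\bP$ is a product of Borel subgroups and whole factors, and $\bN$ is its derived group. Then $Q=\bM(\F_p)$ has the form considered above and $X^+=Q^+$. As $X$ normalizes $X^+$, we get $X\le Q$.
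\end{proof}

We fix these data once and for all for each $X$. For an open subgroup $H\le\oG$, let $X_p$ be its image in $GL_D(\F_p)$. Let $O_p\le\Gamma_p$ be the preimage of the largest normal $p$-subgroup of $X_p$; it is a pro-$p$ group. For $p>p_0$, let $U_p\le\Gamma_p$ be the preimage of $X_p^+$, and let $E_p,A_p$ be given by Proposition \ref{local}. For $p\le p_0$, put $U_p=O_p$ and $E_p=A_p=1$.

Call $p$ \emph{regular} for $H$ if $p>p_0$, the group $X_p$ is standard, and $O_p\le H$. The other primes are \emph{exceptional}. They form a finite set $\mathcal E$.

\begin{lem}\label{contain}
If $p>p_0$ and $O_p\le H$, then $U_p\le H$.
\end{lem}

\begin{proof}
By Lemma \ref{LP}, $U_p/O_p$ has no composition factor of order $p$. Being generated by $p$-elements, it is perfect. Its nonabelian composition factors are of Lie type in characteristic $p$.

The projection $H_p$ of $H$ to $\Gamma_p$ is the full preimage of $X_p$, so it contains $U_p$. By Goursat's lemma, $H_p/(H\cap\Gamma_p)$ is a quotient of the projection of $H$ to $\prod_{l\ne p}\Gamma_l$. So each of its nonabelian composition factors occurs in some $X_l$ with $l\ne p$. Such a factor has order bounded in terms of $D$, or is of Lie type in characteristic $l$. For $p_0$ large it is not of Lie type in characteristic $p$. Thus the normal subgroup $U_p/(H\cap U_p)$ is both solvable and perfect, hence trivial.
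\end{proof}

Now let $H$ have index at most $n$. Choose $M\ll n$ as in Lemma \ref{lvi}, divisible by all $p\le p_0$. It has $O(t)$ prime factors. Every $p\nmid M$ is regular, with $U_p=\Gamma_p$ and $A_p=1$. List the cyclic factors of all the $A_p$ as
\[
A=\prod_pA_p=\prod_{i=1}^T\Z/x_i\Z,\qquad x_i=F_i(p_i),\qquad z_i=p_i^{\deg F_i}.
\]
Each prime occurs at most $D$ times among the $p_i$. Thus $T\ll t$ and $|A|\le n^{O(1)}$.

Put $O=\prod O_p$, $U=\prod U_p$, $E=\prod E_p$ and $H^*=HO$. The group $H^*$ has the same images $X_p$ as $H$, so $U\le H^*$ by Lemma \ref{contain}. Let $B$ be the image of $(H^*/U)\cap E$ in $A$, and write
\[
\lambda_\pi=\lambda_\pi(A),\qquad \nu_\pi=\lambda_\pi(A/B),\qquad
\Psi=\sum_\pi\nu_\pi(\lambda_\pi-\nu_\pi)\Lambda(\pi).
\]
The \emph{profile} of $H$ is the tuple $(M,(X_p),\mathcal E,(\nu_\pi))$.

\begin{prop}\label{reduce}
There are $n^{O(1)}$ profiles. Each is shared by at most $\exp(\Psi+O(t^2))$ subgroups, and these satisfy
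\begin{equation}\label{cost}
\log[\oG:H]\ge R\sum_{i=1}^T\log z_i+\sum_\pi\nu_\pi\Lambda(\pi)+\frac12\sum_{p\in\mathcal E}\log p-O(t).
\end{equation}
\end{prop}

\begin{proof}
By bounded rank there are $p^{O(1)}$ choices of $X_p$ for each $p\mid M$. The first assertion follows.

Fix a profile. By \eqref{butler} there are at most $|A|^2e^\Psi$ choices of $B$. The kernel of $E\to A$ has order $e^{O(t)}$, and $E$ has rank $O(t)$. A subgroup of $E$ with image $B$ is determined by its intersection with this kernel and by lifts of $O(t)$ generators of $B$. So there are $e^{O(t^2)}$ choices of $(H^*/U)\cap E$. Lemma \ref{top} then leaves $e^{O(t^2)}$ choices of $H^*$. Modulo level $M$, the group $O$ is nilpotent, of bounded rank and of derived length $O(\log L)$. So Lemma \ref{supp} leaves $e^{O(L\log L)}\le e^{O(t^2)}$ choices of $H$.

We have $|H^*/U|=J|B|$ for an integer $J\le e^{O(t)}$. Hence
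\begin{equation}\label{index}
J\cdot[\oG:H]=[H^*:H]\,[A:B]\prod_{p\mid M}\frac{[\Gamma_p:U_p]}{|A_p|}.
\end{equation}
Here $[H^*:H]=\prod_p[O_p:H\cap O_p]$ is divisible by every $p$ with $O_p\not\le H$. Now \eqref{cost} follows from Proposition \ref{local}.
\end{proof}

\section{Typical subgroups}

Consider a profile with $\Psi\gg tL$. Since $\Psi\le T\log|A|\ll TL$, it has $T\asymp t$. Put
\[
\theta_\pi=\lambda_\pi/T,\qquad y=\frac1T\sum_{i=1}^T\log z_i .
\]
The \emph{modulus} of the profile is the integer $q$ such that $\pi\mid q$ exactly when $\theta_\pi\ge\kappa/2$. From $\frac\kappa2T\log q\le\log|A|$ we get $q\le L^{O(1)}$, and so $\tau(q)=L^{o(1)}$.

\begin{lem}\label{entropy}
There are constants $c>0$ and $0<\delta<\frac12$ with the following property. Let $q_1$ be the divisor of $q$ such that $\pi\mid q_1$ exactly when $\theta_\pi\ge1-\delta$. Then
\[
\sum_\pi\frac{(\theta_\pi-\kappa)_+^2}{(1-\kappa)^2}\Lambda(\pi)\le
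y-\log L+\log\frac{q_1}{\phi(q_1)}-c\sum_{\pi\mid q}(1-\theta_\pi)\Lambda(\pi)+O(1).
\]
\end{lem}

\begin{proof}
Let $g\mid q$ and $j\ge L^{1/4}$, and put $Z=c_0j\phi(g)\log L$ with $c_0$ a small constant. Then $Z/g\ge L^{1/5}$. We count the indices $i$ with $g\mid x_i$ and $z_i\le Z$.

If $\deg F_i=1$, then $p_i\equiv\pm1\pmod g$, and the Brun--Titchmarsh inequality gives $O(c_0j)$ indices. If $\deg F_i\ge2$, then $p_i\le Z^{1/2}$ and $p_i^{f_0}\equiv1\pmod g$. This congruence has $L^{o(1)}$ solutions modulo $g$, which gives at most $L^{o(1)}(Z^{1/2}/g+1)\le j^{1/2}L^{o(1)}$ indices. For small $c_0$ the total is less than $j$.

Let $T_g$ be the number of $i$ with $\gcd(x_i,q)=g$. We have shown that the $j$-th smallest of the corresponding $z_i$ exceeds $c_0j\phi(g)\log L$ when $j\ge L^{1/4}$. So the sum of their logarithms is at least
\[
T_g\log\big(T_g\,\phi(g)\log L\big)-O\big(T_g+L^{1/4}\log L\big).
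\]
Now regard $g$ as a random divisor of $q$, with probabilities $T_g/T$, and write $\Ent$ for entropy. Summing over $g$ and using $T\log L\asymp L$, we obtain
\begin{equation}\label{ent1}
y\ge\log L+\mathbb E\log\phi(g)-\Ent(g)-O(1).
\end{equation}

The function $w(\theta)=\theta-(\theta-\kappa)_+^2/(1-\kappa)^2$ is positive on $(0,1)$. It satisfies $w(1)=0$ and $-w'(1)=(1+\kappa)/(1-\kappa)>1+2\kappa$. We can therefore choose $\delta$, and then $0<c<\kappa$, so that
\begin{equation}\label{w}
w(\theta)\ge(1+2\kappa)(1-\theta)\ \text{ on }[1-\delta,1],\qquad
w(\theta)\ge3c\ \text{ on }[\kappa/2,1-\delta].
\end{equation}

Put $g_1=\gcd(g,q_1)$. Then $g/g_1$ divides $q/q_1$, so $\Ent(g)\le\Ent(g_1)+\log\tau(q/q_1)$. Compare the law of $q_1/g_1$ with the probability weights $j^{-1-\kappa}/\zeta(1+\kappa)$, $j\ge1$. Gibbs' inequality gives
\[
\Ent(g_1)\le(1+\kappa)\,\mathbb E\log(q_1/g_1)+O(1)=(1+\kappa)\sum_{\pi\mid q_1}(1-\theta_\pi)\Lambda(\pi)+O(1).
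\]
We also have
\[
\mathbb E\log g=\sum_{\pi\mid q}\theta_\pi\Lambda(\pi),\qquad
\frac g{\phi(g)}\le\frac{q_1}{\phi(q_1)}\,\tau(q/q_1),\qquad \tau(q/q_1)\ll(q/q_1)^c .
\]
Substituting these in \eqref{ent1} yields
\[
\sum_{\pi\mid q}\theta_\pi\Lambda(\pi)\le y-\log L+\log\frac{q_1}{\phi(q_1)}
+(1+\kappa)\sum_{\pi\mid q_1}(1-\theta_\pi)\Lambda(\pi)+2c\log\frac q{q_1}+O(1).
\]
Subtract $\sum_{\pi\mid q}w(\theta_\pi)\Lambda(\pi)$ from both sides and apply \eqref{w}.
\end{proof}

Put $\nu_\pi^*=\frac12(\lambda_\pi-\kappa T)_+$. Completing the square gives the identity
\begin{equation}\label{square}
\Psi=\kappa T\sum_\pi\nu_\pi\Lambda(\pi)+\sum_\pi(\nu_\pi^*)^2\Lambda(\pi)-\mathcal V,
\end{equation}
where
\[
\mathcal V=\sum_\pi\big((\nu_\pi-\nu_\pi^*)^2+\nu_\pi(\kappa T-\lambda_\pi)_+\big)\Lambda(\pi)\ge0 .
\]

Assume (B). Call a subgroup of index at most $n$ \emph{typical} if its profile is shared by at least $e^{-t^2}C_n$ subgroups. By Proposition \ref{reduce}, all but $o(C_n)$ subgroups are typical. By Propositions \ref{reduce} and \ref{lower}, typical subgroups satisfy, uniformly,
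\begin{equation}\label{big}
(\Psi-\gamma tL)/t^2\to\infty .
\end{equation}

\begin{prop}\label{typical}
The following hold uniformly for typical $H$.

\textup{(i)} $T=t/2R+O(\eta t)$ and $\log q=(\beta+O(\eta))\log L$.

\textup{(ii)} $\sum_{\pi\mid q}\big(T-\lambda_\pi+|\nu_\pi-\rho T|\big)\Lambda(\pi)\ll\eta L$ and $\sum_{\pi\nmid q}\nu_\pi\Lambda(\pi)\ll\eta L$.

\textup{(iii)} Both $\log[\oG:H]$ and $RTy+\rho T\log q$ equal $L+O(\eta L)$.

\textup{(iv)} $\sum_{p\in\mathcal E}\log p\ll\eta L$ and $|\mathcal E|\ll\eta t$.

\textup{(v)} The sum of $1/l$ over the primes with $\theta_l\ge\frac12$ tends to infinity with $n$.
\end{prop}

\begin{proof}
Put
\[
\mathcal S=L-RTy-\sum_\pi\nu_\pi\Lambda(\pi),\qquad \mathcal D=\sum_{\pi\mid q}(1-\theta_\pi)\Lambda(\pi).
\]
By \eqref{cost},
\begin{equation}\label{slack}
\mathcal S\ge\big(L-\log[\oG:H]\big)+\frac12\sum_{p\in\mathcal E}\log p-O(t).
\end{equation}
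The sum $\sum(\nu_\pi^*)^2\Lambda(\pi)$ is $\rho^2T^2$ times the left side of Lemma \ref{entropy}. Insert that lemma in \eqref{square}. The terms in $y$ cancel, because $\rho^2=R\kappa$. Moreover
\[
\kappa TL-\rho^2T^2\log L=\gamma tL-\rho^2(T-t/2R)^2\log L .
\]
We obtain
\begin{equation}\label{deficit}
(\Psi-\gamma tL)+\rho^2\Big(T-\frac t{2R}\Big)^2\log L+\kappa T\mathcal S+c\rho^2T^2\mathcal D+\mathcal V
\le\rho^2T^2\log\frac{q_1}{\phi(q_1)}+O(t^2).
\end{equation}
Each of the five terms on the left is at least $-O(t^2)$. So \eqref{big} forces $q_1/\phi(q_1)\to\infty$, which proves (v).

Since $q_1\le L^{O(1)}$, the right side of \eqref{deficit} is $O(t^2\log\log\log L)$, and hence $O(\eta^2tL)$. Thus each of the five terms is $O(\eta^2tL)$. This gives the estimate for $T$, and also
\[
|\mathcal S|\ll\eta^2L,\qquad \mathcal D\ll\eta^2\log L,\qquad \mathcal V\ll\eta^2tL .
\]
By Cauchy's inequality, $\sum_{\pi\mid q}|\nu_\pi-\nu_\pi^*|\Lambda(\pi)\le(\mathcal V\log q)^{1/2}\ll\eta L$. Also $|\nu_\pi^*-\rho T|\le T-\lambda_\pi$ for all $\pi$, and $\kappa T-\lambda_\pi\ge\kappa T/2$ for $\pi\nmid q$. This proves (ii). It follows that
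\[
\Psi=\rho(1-\rho)T^2\log q+O(\eta tL).
\]
On the other hand $\Psi=\gamma tL+O(\eta^2tL)=\rho^2T^2\log L+O(\eta tL)$. Comparing the two completes (i).

Finally, (iii) and the first bound in (iv) follow from (ii), \eqref{slack} and the bound for $\mathcal S$. The second bound in (iv) follows on separating the primes below $\sqrt L$.
\end{proof}

\section{Sums of logarithms of primes}

Part (v) of Proposition \ref{typical} will be used through the next result.

\begin{prop}\label{tune}
Let $0<\eps<1$. There are an integer $m$ and a constant $C_0$, depending only on $\eps$, such that the following holds for large $L$. Let $\mathcal L$ be a set of at most $(\log L)^2$ primes with $\sum_{l\in\mathcal L}1/l\ge C_0$. Then there are distinct $a_0,\dots,a_m\in\mathcal L$ such that, for every real $z$ with $|z|\le(\log L)^2$, some integers $|b_j|\le L^\eps$ satisfy
\[
0\le z-\sum_{j=0}^m b_j\log a_j\le1/L .
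\]
\end{prop}

The proof uses Hermite--Pad\'e approximation to the logarithms of nearby integers, in the manner of Baker \cite{Ba} and of Rhin and Toffin \cite{RT}. A \emph{form of height at most $K$} in given real numbers is an integer combination of them with coefficients at most $K$ in absolute value.

\begin{lem}\label{greedy}
Let $K\ge2$ and $0<\delta_0\le\frac12$. Suppose that for each $\delta\in[\delta_0,1]$ some form of height at most $K$ lies in $[\delta/K,\delta]$. Then for $|z|\le K$ there is a form $f$ of height $O(K^3+K^2\log(1/\delta_0))$ with $0\le z-f\le\delta_0$.
\end{lem}

\begin{proof}
Take such forms $f_i$ for $\delta=\max(2^{-i},\delta_0)$, $i=0,1,\dots$, stopping when $\delta=\delta_0$. Reduce $z$ modulo $f_0$, then reduce the nonnegative remainder modulo $f_1$, and so on. The first quotient is at most $K^2+1$ in absolute value, and each later one is at most $2K$.
\end{proof}

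\begin{lem}\label{pade}
For $m\ge2$ there is a constant $C(m)$ with the following property. Let $a\le a_0<\dots<a_m\le2a$ be integers, put $\Delta=\prod_{i<j}(a_j-a_i)$, and suppose $a\ge C(m)\Delta^3$. Then for every $N\ge1$ there is a form $r_N$ in $1,\log a_0,\dots,\log a_m$, of height at most $a^{2N}$, with
\[
a^{-m(N+1)-N}\le r_N\le a^{-(m-1)N}.
\]
\end{lem}

\begin{proof}
Expand in partial fractions:
\[
\frac{u^N}{\prod_{j}(u+a_j)^{N+1}}=\sum_{j=0}^m\sum_{i=1}^{N+1}\frac{c_{ji}}{(u+a_j)^i}.
\]
We have $\sum_jc_{j1}=0$, so the integral of this function over $(0,\infty)$ is
\[
I=-\sum_jc_{j1}\log a_j+\sum_j\sum_{i\ge2}\frac{c_{ji}}{(i-1)a_j^{i-1}} .
\]
The number $c_{ji}$ is the coefficient of $v^{N+1-i}$ in
\[
(v-a_j)^N\prod_{h\ne j}(v+a_h-a_j)^{-N-1}.
\]
In the first factor, the coefficients of degree at most $N+1-i$ are integers divisible by $a_j^{i-1}$. In the product over $h$, the coefficients of degree at most $N$ have denominators dividing $\Delta^{2N+1}$. They are at most $2^{(m+1)(N+1)}$ in absolute value, by comparison with $(1-v)^{-m(N+1)}$. Therefore
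\[
r_N=\mathrm{lcm}(1,\dots,N)\,\Delta^{2N+1}I
\]
is a form with integer coefficients. Since $\mathrm{lcm}(1,\dots,N)\le4^N$, its height is at most $(C(m)\Delta^3a)^N\le a^{2N}$ for a suitable $C(m)$.

The substitution $u=av$ gives
\[
a^{m(N+1)}I=\int_0^\infty v^N\prod_j(v+a_j/a)^{-N-1}\,dv .
\]
The integrand is positive and at most $(1+v)^{-2}$. On $[1,2]$ it is at least $4^{-(m+1)(N+1)}$. The bounds for $r_N$ follow once $C(m)\ge16^{m+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tune}]
Fix $m\ge1+80/\eps$. Let $a^*$ be large in terms of $m$. Since $\sum j^{-2}$ converges, if $C_0$ is large enough there is a power of two $a\ge a^*$ such that $[a,2a)$ contains more than $a/(\log a)^2$ members of $\mathcal L$. In particular $a\le(\log L)^3$. Some $m+1$ of these primes, $a_0<\dots<a_m$, lie in an interval of length $(\log a)^3$. As $a^*$ is large, Lemma \ref{pade} applies to them.

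Put $K=L^{5/(m-1)}$. Given $\delta\in[L^{-2},1]$, take the least $N\ge1$ with $a^{-(m-1)N}\le\delta$. Then
\[
a^{2N}\le a^2L^{4/(m-1)},\qquad \delta a^{-2N-2m}\le r_N\le\delta .
\]
For large $L$, the form $r_N$ thus has height at most $K$ and lies in $[\delta/K,\delta]$. By Lemma \ref{greedy}, every point of $[0,1]$ is approximated from below, to within $L^{-2}$, by a form in $1,\log a_0,\dots,\log a_m$ of height at most $K^4$.

It remains to remove the constant term. Given $\delta\in[L^{-1},1]$, put $\delta'=\delta/(20K^4)\ge L^{-2}$. Approximate the points $2i\delta'$, for integers $0\le i\le3K^4$, in the way just described. Two of the approximating forms have the same coefficient of $1$. Their difference is a form in the $\log a_j$ alone, of height at most $2K^4$. It lies in
\[
[\delta',(6K^4+1)\delta']\subseteq[\delta/K^5,\delta].
\]
Apply Lemma \ref{greedy} to these forms, with $K^5$ in place of $K$ and $\delta_0=1/L$. The resulting heights are at most $K^{16}\le L^\eps$.
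\end{proof}

\section{Proofs of Theorems \ref{modular}, \ref{main} and \ref{level}}

We may assume $\eps<\frac14$. Fix an integer $q$ which is the modulus of some typical subgroup. We first use it to divide \emph{all} open subgroups of $\oG$ into classes.

For an open subgroup $H$, let $P$ be the finite set of regular primes $p\nmid q$ with $X_p\ne\bG_p(\F_p)$. For $p\in P$ we have $Q_p^+\le X_p\le Q_p$ and $U_p\le H$. Put $A'=\prod_{p\in P}Q_p/Q_p^+$, and let $Y$ be the projection of $H$ to $\prod_{p\notin P}\Gamma_p$. Then $H/\prod_{p\in P}U_p$ is a subgroup of $Y\times A'$ which projects onto $Y$. It therefore equals
\[
\{(g,a)\in Y\times A':\ aB'=\psi(g)\}
\]
for a unique subgroup $B'\le A'$ and a unique continuous homomorphism $\psi:Y\to A'/B'$. Let $B'_l$ and $\psi_l$ be their $l$-primary components, and put $\nu'_\pi=\lambda_\pi(A'/B')$. Two subgroups are in the same \emph{class} if they have the same
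\begin{equation}\label{frozen}
P,\qquad (Q_p)_{p\in P},\qquad Y,\qquad (B'_l,\psi_l)_{l\nmid q},\qquad (\nu'_\pi)_{\pi\nmid q}.
\end{equation}

Conversely, every pair $(B',\psi)$ compatible with the data \eqref{frozen} of a class defines a member of that class. To see this we must check that the set $P$ is unchanged. The primes in $P$ clearly remain regular, with the same $Q_p$. If $p\notin P$ and $p\nmid q$, then $X_p$ is determined by $Y$. Moreover the subgroup contains $O_p$ exactly when $O_p\le Y$ and $\psi_p(O_p)=1$. So the data \eqref{frozen} decide whether $p$ is regular.

For a class $\mathcal C$, let $\mathcal C(v)$ be the number of its members of index at most $e^v$.

\begin{prop}\label{move}
Suppose that $\mathcal C$ contains a typical subgroup $H$ of modulus $q$. Then, for $|h|\le1$,
\[
\log\mathcal C(L+h)\ge\log\mathcal C(L)+2\gamma th-O\big(\eta t|h|+L^{3\eps}\big).
\]
\end{prop}

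\begin{proof}
The symbols of \S\S3--4 refer to this $H$. Put $\lambda'_\pi=\lambda_\pi(A')$. Let $Y^{ab}$ be the largest abelian profinite quotient of $Y$, and put $\mu_\pi=\lambda_\pi(Y^{ab}/\pi Y^{ab})$.

\medskip\noindent\textbf{Claim 1.} \emph{For all $\pi$ we have $\mu_\pi\ll\eta t$, $\lambda'_\pi=\lambda_\pi+O(\eta t)$ and $\nu'_\pi=\nu_\pi+O(\eta t)$.}

By Proposition \ref{typical}(iv), only $O(\eta t)$ primes are exceptional or divide $q$. For every other $p\notin P$, the group $Y$ contains the perfect group $\Gamma_p$. So $Y^{ab}$ has rank $O(\eta t)$. For the same reason $A=A'\times A''$ with $A''$ of rank $O(\eta t)$.

Let $B_1$ be the projection of $B$ to $A'$. Then $B'\le B_1$ and $B_1/B'\le\psi(Y)$. Thus $A'/B_1$ is a quotient of both $A/B$ and $A'/B'$ by subgroups of rank $O(\eta t)$. This proves the claim.

\medskip
Next we count the members of $\mathcal C$. For a real vector $\xi=(\xi_\pi)_{\pi\mid q}$ put
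\[
|\xi|=\sum_{\pi\mid q}\xi_\pi\Lambda(\pi),\qquad
\Phi(\xi)=\sum_{\pi\mid q}\xi_\pi(\lambda'_\pi+\mu_\pi-\xi_\pi)\Lambda(\pi).
\]
If $\pi\mid q$ is a power of $l$, let $\pi^+$ be the least power of $l$ not dividing $q$, and put $I_\pi=[\nu'_{\pi^+},\lambda'_\pi]$. This interval depends only on $\mathcal C$. Its left endpoint is at most $\lambda_{\pi^+}<\kappa T/2<0.09T$. Call $\xi$ \emph{admissible} if it is integral, lies in $\prod I_\pi$, and is non-increasing along the powers of each prime. There are $e^{O((\log L)^2)}$ admissible vectors.

The admissible vectors are exactly the values of $(\nu'_\pi)_{\pi\mid q}$ on $\mathcal C$. The members with a given value $\xi$ have index $\exp(L_0+|\xi|)$, and their number is
\begin{equation}\label{count}
\exp\big(\Phi_0+\Phi(\xi)+O(\log L)\big),
\end{equation}
where $L_0$ and $\Phi_0$ depend only on $\mathcal C$. Indeed, for $l\mid q$ we count the groups $B'_l$ by \eqref{butler} and the maps $\psi_l$ by the formula for $|\mathrm{Hom}|$. In both formulas the factors indexed by $\pi\nmid q$ are constant on $\mathcal C$, and there are $O(\log L)$ other factors.

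Put $u=L-L_0$. Applying Claim 1 and Proposition \ref{typical}(ii),(iii) to the member $H$ gives
\begin{equation}\label{budget}
u=\rho T\log q+O(\eta L).
\end{equation}

For real $s$, let $\xi_\pi(s)$ be the point of $I_\pi$ nearest to $\frac12(\lambda'_\pi+\mu_\pi-s)$. The vector $\xi(s)$ maximizes $\Phi(\xi)-s|\xi|$ on $\prod I_\pi$. Its coordinates are continuous and non-increasing in $s$. They are also non-increasing along the powers of each prime, so $\lfloor\xi(s)\rfloor$, taken coordinatewise, is admissible.

\medskip\noindent\textbf{Claim 2.} \emph{If $0\le s\le T/5$ and $\theta_\pi\ge\frac12$, then $\frac12(\lambda'_\pi+\mu_\pi-s)$ lies in $I_\pi$, at distance at least $T/20$ from both ends. Moreover, $|\xi(s_0)|=u$ for some $s_0=2\gamma t+O(\eta t)$.}

By Claim 1, the point in question lies between $0.15T-O(\eta T)$ and $\lambda'_\pi-T/4+O(\eta T)$. This gives the first assertion. Hence, for $0\le s\le T/5$,
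\[
\xi_\pi(s)=\tfrac12(T-s)+O(\eta T+T-\lambda_\pi).
\]
This is trivially true also when $\theta_\pi<\frac12$. By Proposition \ref{typical}(ii),
\[
|\xi(s)|=\tfrac12(T-s)\log q+O(\eta L).
\]
Now $\log q\asymp\log L$ and $0<\kappa<\frac15$. So \eqref{budget} and the intermediate value theorem give a solution $s_0=\kappa T+O(\eta T)$. Finally $\kappa T=2\gamma t+O(\eta t)$, by \eqref{const} and Proposition \ref{typical}(i). The claim is proved.

\medskip
Since $s_0\ge0$, every admissible $\xi$ with $|\xi|\le u$ has $\Phi(\xi)\le\Phi(\xi(s_0))$. Thus
\begin{equation}\label{up}
\log\mathcal C(L)\le\Phi_0+\Phi(\xi(s_0))+O\big((\log L)^2\big).
\end{equation}

We now construct an admissible vector $\xi'$, close to $\xi(s_0)$, with $|\xi'|$ just below $u+h$. The primes with $\theta_l\ge\frac12$ divide $q$, so there are $O(\log L)$ of them. By Proposition \ref{typical}(v) we may apply Proposition \ref{tune} to this set, obtaining primes $a_0,\dots,a_m$.

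Let $W=\lceil L^\eps\rceil$. By Claim 2, each coordinate $\xi_{a_j}(s)$ falls by exactly $W$ as $s$ goes from $s_0$ to $s_0+2W$. So some $s_1\in[s_0,s_0+2W]$ has
\[
|\xi(s_1)|=u-W\sum_j\log a_j .
\]
Take the integers $b_j$ given by Proposition \ref{tune} for
\[
z=h+|\xi(s_1)|-\big|\lfloor\xi(s_1)\rfloor\big|=O(\log L).
\]
Let $\xi'$ be obtained from $\lfloor\xi(s_1)\rfloor$ by adding $W+b_j\in[0,2W]$ to the coordinate $a_j$, for each $j$. Only coordinates indexed by primes are raised, and by Claim 2 they stay in their intervals. So $\xi'$ is admissible, and
\[
u+h-1/L\le|\xi'|\le u+h .
\]

Put $\sigma_\pi=\frac12(\lambda'_\pi+\mu_\pi-s_0)$, so that
\[
\Phi(\xi)-s_0|\xi|=\sum_{\pi\mid q}\big(\sigma_\pi^2-(\xi_\pi-\sigma_\pi)^2\big)\Lambda(\pi).
\]
If $\sigma_\pi$ is at distance more than $W$ from $I_\pi$, then $\xi'_\pi$ and $\xi_\pi(s_0)$ are the same endpoint of $I_\pi$. Otherwise $|\xi'_\pi-\sigma_\pi|\le5W$. Therefore
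\[
\Phi(\xi')\ge\Phi(\xi(s_0))+s_0(|\xi'|-u)-25W^2\log q\ge\Phi(\xi(s_0))+s_0h-O(L^{3\eps}).
\]
The members of $\mathcal C$ with vector $\xi'$ have index at most $e^{L+h}$. The proposition now follows from \eqref{count}, \eqref{up} and Claim 2.
\end{proof}

\begin{proof}[Proof of Theorems \ref{modular} and \ref{main}]
There are $L^{O(1)}$ possible moduli. So we may choose $q$ to be the modulus of at least $C_nL^{-O(1)}$ typical subgroups. The classes containing these subgroups are disjoint. Exponentiate Proposition \ref{move} and sum over them. With $f(L)=\log C_{e^L}$, we get
\[
f(L+h)\ge f(L)+2\gamma th-O\big(\eta t|h|+L^{3\eps}\big)\qquad(|h|\le1)
\]
for all large real $L$. Apply this once as it stands, and once at the point $L+h$ with increment $-h$. The result is
\[
f(L+h)-f(L)=2\gamma th+O\big(\eta th+L^{3\eps}\big)\qquad(0\le h\le1).
\]
The derivative of $L^2/\log L$ is $2t(1+O(1/\log L))$. After renaming $\eps$, this is Theorem \ref{main} for $n'\le en$.

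For $n'>en$, cut $[\log n,\log n']$ into steps with lengths in $[\frac12,1]$. On each step the error $L^{3\eps}$ is absorbed by $\eta th$. Since $\eta$ decreases, summing over the steps gives Theorem \ref{main}.

For $SL_2(\Z)$ we have $R=1$ and $k_1=\Q$, so (B) holds. In the range of Theorem \ref{modular} we have $\lambda(n')-\lambda(n)\gg L^\eps/\log L$. Hence Theorem \ref{modular} follows from Theorem \ref{main} with $\eps/2$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
Let $H$ be typical, of modulus $q$, and put $N'=\prod_{p\in P}p$. The image of $H$ modulo $N'$ has the required form. For $SL_2$ the primes $p_i$ are distinct and $z_i=p_i$. Every prime factor of $N/N'$, and every $p_i\notin P$, is exceptional or divides $q$. By Proposition \ref{typical}, $N$ therefore has $t/2+O(\eta t)$ distinct prime factors, and
\[
\log N'=Ty+O(\eta L)=L-\rho T\log q+O(\eta L)=\big(1-\tfrac12\rho\beta+O(\eta)\big)L .
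\]
Here $\rho=\sqrt2-1$ and $\beta=1/\sqrt2$, so $1-\frac12\rho\beta=(2+\sqrt2)/4$.

It remains to bound $N/N'$. Let $\iota$ be the index of $Y$ in $\prod_{p\notin P}\Gamma_p$. Then $\iota N'[A':B']\le n$, while $\sum_{\pi\mid q}\nu'_\pi\Lambda(\pi)=\rho T\log q+O(\eta L)$. Hence
\[
\log\iota+\sum_{\pi\nmid q}\nu'_\pi\Lambda(\pi)\ll\eta L .
\]
By Claim 1 it follows that $\log|\psi(Y)|\le\sum_\pi\min(\mu_\pi,\nu'_\pi)\Lambda(\pi)\ll\eta L$. So the subgroup $\ker\psi\times\prod_{p\in P}\Gamma_p$ has index $n^{o(1)}$. Its level is $N/N'$, which is $n^{o(1)}$ by Lemma \ref{lvi}.
\end{proof}

\section{Subgroups of a given index}

In this section $\Gamma=SL_2(\Z)$, so that $\kappa=\rho^2=4\gamma$.

\begin{proof}[Proof of Theorem \ref{spectrum}]
Put $\sigma=\sqrt{\alpha/\gamma}$.

For the lower bound, let $\sigma<\sigma'<1$. By Theorem \ref{old} and Lemma \ref{lvi}, for large $n$ at least $e^{\alpha tL}$ congruence subgroups share one index $j_0\le n^{\sigma'}$ and one level $N\ll n$. For $p\nmid N$, their intersections with $\Gamma_0(p)$ are distinct and have index $j_0(p+1)$. Letting $p$ vary gives at least $n^{1-\sigma'-o(1)}$ indices $j\le n$ with $c_j\ge e^{\alpha tL}$. Now let $\sigma'\to\sigma$.

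For the upper bound, suppose $j\le n$ and $c_j\ge e^{\alpha tL}$. By Proposition \ref{reduce}, some subgroup of index $j$ has $\Psi\ge\alpha tL-O(t^2)$. As in \S4, it has $T\asymp t$ and modulus $q\le L^{O(1)}$. The primes $p_i$ are distinct and $x_i=p_i\pm1$. Write $x_i=g_iu_i$ with $g_i=\gcd(x_i,q)$, and put
\[
\Omega=T\log L+\sum_i\log g_i+\log[A:B].
\]
We have $\nu_\pi^*\le\rho\lambda_\pi$, and $\nu_\pi^*=0$ for $\pi\nmid q$. So $\sum(\nu^*_\pi)^2\Lambda(\pi)\le\kappa T\sum_i\log g_i$, and \eqref{square} gives
\[
\Psi\le\kappa T(\Omega-T\log L)\le\gamma\,\Omega^2/\log L .
\]
Hence $\Omega\ge(\sigma-o(1))L$.

Each $X_{p_i}$ is a proper subgroup of $SL_2(\F_{p_i})$, so $X_{p_i}^+$ has order $1$ or $p_i$. By \eqref{index}, there is an integer $J\le e^{O(t)}=n^{o(1)}$ such that $Jj$ is a multiple of the integer
\[
[A:B]\prod_i\frac{p_i^2-1}{x_i}\ \ge\ 2^{-T}e^{\Omega}L^{-T}\prod_iu_i\ \ge\ n^{\sigma-o(1)}L^{-T}\prod_iu_i .
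\]
Fix $q$, $T$ and the set of $T$ distinct triples $(g_i,u_i,\pm)$, where the sign is that of $x_i-p_i$. These determine $|A|$, and $[A:B]$ is one of its $n^{o(1)}$ divisors. So they allow at most $n^{1-\sigma+o(1)}L^T\prod u_i^{-1}$ values of $j$.

Let $\delta=1/\log L$. Since $\prod u_i\le|A|\le n^{O(1)}$, we have $\prod u_i^{-1}\le n^{o(1)}\prod u_i^{-1-\delta}$. The sum of the last product over all sets of triples is at most
\[
\frac{\big(2\tau(q)\zeta(1+\delta)\big)^T}{T!}=n^{o(1)}L^{-T},
\]
because $T\asymp t$. Summing over the $L^{O(1)}$ values of $q$ and $T$ gives at most $n^{1-\sigma+o(1)}$ values of $j$.
\end{proof}

Finally we justify the last assertion of the Remark in \S0. Given $0<\theta<1$, choose $\alpha$ with $\gamma\theta^2<\alpha<\gamma$. By Theorem \ref{spectrum}, only $o(x^{1-\theta})$ indices $j\le3x$ have $c_j\ge e^{\alpha\lambda(3x)}$. For almost all integers $n\in[x,2x]$, none of them lies between $n$ and $n'=n+n^\theta$. For these $n$,
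\[
\log(C_{n'}/C_n)\le(C_{n'}-C_n)/C_n\le e^{(\alpha-\gamma+o(1))\lambda(n)}=o\big(\lambda(n')-\lambda(n)\big).
\]

\end{document}
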